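\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}\newcommand\CC{\mathbb C}
\newcommand\cH{\mathcal H}\newcommand\cV{\mathcal V}
\newcommand\cS{\mathcal S}\newcommand\cI{\mathcal I}
\newcommand\cR{\mathcal R}\newcommand\cO{\mathcal O}
\newcommand\e{\mathrm e}\renewcommand\i{\mathrm i}
\newcommand\sa{\mathsf a}\newcommand\sB{\mathsf b}
\newcommand\sC{\mathsf c}\newcommand\sw{\mathsf w}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Sym{Sym}

\begin{document}
\title{Few-Body Resonances and Non-Degenerate Energy Gaps\\ in Periodic Spin Lattices of Any Dimension}
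\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coincidences between the energy levels of translation-invariant spin-$\frac12$ Hamiltonians on the torus $(\ZZ/L\ZZ)^d$. For all $d\geq2$ and all $L$ above an absolute constant, we prove that almost every such Hamiltonian has simple spectrum and non-degenerate gaps. Nearest-neighbour interactions suffice for $d=2$, and interactions supported in $7\times2$ rectangles suffice for $d\geq3$. For these ranges and sizes, this settles a conjecture of Huang and Harrow in the higher-dimensional form stated by Pilatowsky-Cameo and Choi. More precisely, the only rational relations among the levels are relations among the traces over momentum sectors. The no-resonance condition therefore holds up to an order comparable to $2^N/N$, where $N=L^d$, and our threshold is optimal for nearest-neighbour interactions. The proof decomposes the interaction by energy transfer and controls only few-body resonances. An induction on the dimension then shows that the Galois group of the spectrum contains the alternating group of every momentum sector.
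\end{abstract}

\tableofcontents

\section{Introduction}
We study exact coincidences among the energy levels of interacting spins on a periodic cubic lattice. The question is whether a generic translation-invariant Hamiltonian of finite range has \emph{non-degenerate gaps}, that is, whether $E_i-E_j=E_k-E_l$ forces $i=j$ or $i=k$. This condition goes back to von Neumann~\cite{vN}, and it is the standing hypothesis of the equilibration theorems of Reimann~\cite{Rei} and Linden et al.~\cite{LPSW}. Its genericity is not obvious. Translation invariance leaves a bounded number of couplings, while the number of coincidences to be excluded is exponential in the volume.

Keating, Linden, and Wells~\cite{KLW} proved that a generic translation-invariant qubit ring of odd prime length has simple spectrum. Huang and Harrow~\cite{HH} conjectured that simple spectrum and non-degenerate gaps are generic for all sizes. When the couplings may vary from site to site, Huang~\cite{Hua} proved that gaps are generically non-degenerate, and Lee, Pilatowsky-Cameo, and Choi~\cite{LPC} recently obtained the no-resonance conditions of all orders. These proofs choose different couplings at different sites.

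Pilatowsky-Cameo and Choi~\cite{PC} prove thermalization at high temperature, in every dimension, for qubit Hamiltonians that are translation invariant \emph{and} have non-degenerate gaps. They state the genericity of the second hypothesis on the $d$-dimensional torus as their Conjecture~S1. As they point out, it had not been excluded that for some sizes no Hamiltonian satisfies both hypotheses.

We prove this conjecture for all $d\geq2$ and all large $L$, with no arithmetic condition on $L$. In dimension two the result covers every interaction range. In higher dimensions it covers every range that allows terms supported in a $7\times2$ rectangle. We show in fact that, for almost every Hamiltonian,
\[
\sum_ic_iE_i=0,\quad c_i\in\QQ
\qquad\Longrightarrow\qquad
c\text{ is constant on each momentum sector.}
\]
No lower-dimensional statement implies this directly. A torus $(\ZZ/L\ZZ)^d$ is not a ring, and a stack of identical uncoupled layers is degenerate under all permutations of the layers.

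The guiding idea comes from the work of Benoist, Jak\v si\'c, Pillet, Szczepanek, and Vogel~\cite{BJPSV} on eigenstate thermalization for free fermions. They remove a primality assumption by giving up any description of the many-body eigenspaces. They decompose an observable by energy transfer, and they compare two representations of one transfer to obtain a short vanishing sum of roots of unity in inverse pairs. We apply this decomposition to the interaction. Our sums have at most eight terms, so a product formula takes the place of Mann's theorem; similar relations occur in the normal form of the Fermi--Pasta--Ulam chain~\cite{Rin}.

The proof has three parts. The first treats a single row. There the resonance analysis gives a diagonal normal form, from which we compute the Galois group of the spectrum. The second part constructs layers in which a single relation $e_\sa+e_\sw=e_\sB+e_\sC$ holds among selected levels, with no accompanying coincidence. The third part stacks $L$ layers and again never diagonalizes a degenerate eigenspace. We show that the energy transfer $(\sC,\sB)\to(\sa,\sw)$ acts nontrivially on every first-order eigenvector. Each level is then Galois conjugate to one with more layers in the state $\sa$, and finally to a level with a single defect, which is easy to analyse.

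Sections~\ref{sec-model} and~\ref{sec-main} contain the setting and the results. Sections~\ref{sec-res} and~\ref{sec-chain} treat one row, Section~\ref{sec-iso} constructs the isolated resonances, and Section~\ref{sec-proof} carries out the induction. Optimality and consequences for thermalization are the subject of Sections~\ref{sec-opt} and~\ref{sec-ext}. Two counting lemmas are proved in Appendix~\ref{app}.

\section{The Periodic Spin Model}
\label{sec-model}
Throughout, $L\geq L_0$, where $L_0$ is an absolute constant that we enlarge finitely many times. Let $\Lambda=(\ZZ/L\ZZ)^d$, $N=L^d$, and $\cH=(\CC^2)^{\otimes\Lambda}$. At each site we use the Pauli matrices $\sigma^1,\sigma^2,\sigma^3$, the ladder operators $\sigma^\pm$, and $n=\sigma^+\sigma^-=(1+\sigma^3)/2$.

The translations split $\cH$ into $N$ momentum sectors $\cH_P$, on which translation by $z$ acts as $\e^{-\i P\cdot z}$. Set $n_P=\dim\cH_P$. Each free orbit of spin configurations contributes one dimension to every sector, and at most $N2^{N/2}$ configurations have a nontrivial stabilizer. Hence
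\begin{equation}\label{eq:dim}
n_P\geq 2^N/(2N).
\end{equation}

Let $\cV_d$ be the real span of the sums $\sum_{z\in\Lambda}A_z$ of all translates of a Pauli string $A$, where $A$ is supported
\begin{itemize}
\item[(i)] in a nearest-neighbour bond, or
\item[(ii)] if $d\geq3$, in a $7\times2$ rectangle parallel to two coordinate axes.
\end{itemize}
The coefficients of these sums are the \emph{couplings}. Their number does not depend on $L$. The space $\cV_d$ is invariant under permutations of the coordinates.

Let $\chi_P(E;H)=\det\big((E-H)|_{\cH_P}\big)$. We denote by $G_d$ the Galois group of $\prod_P\chi_P$ over the field of rational functions on the complexification $\cV_d^\CC$. It is also the monodromy group of the eigenvalues. If the $\chi_P$ are separable on an affine subfamily, the Galois group of that subfamily is a subgroup of $G_d$.

A Hamiltonian satisfies the \emph{no-resonance condition of order $k$}~\cite{Mark} if
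$E_{i_1}+\dots+E_{i_k}=E_{j_1}+\dots+E_{j_k}$
holds only when the two lists of indices agree up to order. Order $1$ is simplicity of the spectrum, and order $2$ is non-degeneracy of the gaps.

\section{Main Results}
\label{sec-main}
The known result in the translation-invariant setting reads as follows.

\begin{theorem}[\cite{KLW}]
If $d=1$ and $L$ is an odd prime, almost every $H\in\cV_1$ has simple spectrum.
\end{theorem}

Our main theorem determines the Galois group, up to signs of permutations, in all higher dimensions.

\begin{theorem}\label{thm:main}
There is an absolute constant $L_0$ such that, for all $d\geq2$ and $L\geq L_0$, the polynomials $\chi_P$ are separable and
\[
G_d\supset\prod_P\Alt(n_P).
\]
\end{theorem}

\begin{theorem}\label{thm:res}
Let $d\geq2$ and $L\geq L_0$, and let $\cV\supset\cV_d$ be a real vector space of translation-invariant self-adjoint operators. For almost every $H\in\cV$ the following hold.
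\begin{itemize}
\item[(a)] The spectrum is simple, and the coefficients of every rational relation among the eigenvalues are constant on each momentum sector.
\item[(b)] The no-resonance condition holds for all orders $k<\min_Pn_P$. In particular, the gaps are non-degenerate.
\end{itemize}
Both statements hold for every $H\in\cV_d$ whose couplings are algebraically independent over $\QQ$.
\end{theorem}

\begin{proof}[Proof, assuming Theorem~\ref{thm:main}]
Consider the space of linear relations satisfied identically by the roots of the $\chi_P$. It is invariant under $G_d$. Suppose that it contains a vector $c$ that is not constant on the sector $P$. For some $g\in\Alt(n_P)$, the relation $c-gc$ is nonzero, is supported on that sector, and has sum zero. The sum-zero representation of $\Alt(n_P)$ is irreducible. Hence $E_i-E_j=0$ is a relation for some $i\neq j$, contrary to separability.

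As in~\cite{KLW,HH}, we now symmetrize. For a rational $c$ that is not constant on sectors, multiply $\sum_ic_iE_{\pi(i)}$ over all sector-preserving permutations $\pi$. The product is a polynomial on $\cV$. On $\cV_d$ it is nonzero and has algebraic coefficients. There are countably many $c$, and (a) follows. A resonance of order $k$ gives a nonzero integer relation whose positive coefficients add up to at most $k$. If it is constant on sectors, then $k\geq\min_Pn_P$.
\end{proof}

\begin{remark}
The conjecture of~\cite{HH,PC} is stated for all sizes and all ranges. We do not treat $L<L_0$, nor interactions of shorter range than (ii) when $d\geq3$. We also restrict to qubits, as does~\cite{PC}. $\diamond$
\end{remark}

\section{Few-Body Resonances}
\label{sec-res}
In this section and the next, $d=1$.

\subsection{The free row}
Fix real numbers $\mu,t,\gamma$ that are algebraically independent over $\QQ$. Consider
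\[
h(D,U,\lambda)=h_0+D\cI+UV+\lambda S\in\cV_1^\CC,
\]
where
\begin{gather*}
h_0=\sum_x\Big[\mu(n_x-\tfrac12)+\tfrac12\big(t\sigma^+_x\sigma^-_{x+1}+\gamma\sigma^+_x\sigma^+_{x+1}+\text{h.c.}\big)\Big],\\
\cI=\frac1{2\i}\sum_x\big(\sigma^+_x\sigma^-_{x+1}-\text{h.c.}\big),\qquad
V=\sum_x\sigma^3_x\sigma^3_{x+1},\qquad S=\sum_x\sigma^1_x .
\end{gather*}
The operator $S$ reverses the parity $\nu=(-1)^{\sum n_x}$, and the other terms preserve it.

We recall the Jordan--Wigner solution~\cite{LSM}. Set $c_x=\prod_{0\leq y<x}(1-2n_y)\,\sigma_x^-$. In parity $\nu$, the \emph{modes} are the elements of
$K_\nu=\{k\in\RR/2\pi\ZZ:\e^{\i kL}=-\nu\}$,
and $a_k^*=L^{-1/2}\sum_x\e^{\i kx}c_x^*$. We call a mode \emph{positive} if it lies in $(0,\pi)$ and \emph{special} if it is $0$ or $\pi$. The \emph{class} of $k$ is $\{k,-k\}$. Put
\[
\xi_k=\mu+t\cos k,\qquad
\omega_k=\sqrt{\xi_k^2+\gamma^2\sin^2k},\qquad
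\e^{\i\theta_k}=\frac{\xi_k+\i\gamma\sin k}{\omega_k},
\]
with $\omega_k=\xi_k$ for special $k$. With $\eta_k=\cos(\theta_k/2)a_k+\i\sin(\theta_k/2)a_{-k}^*$,
\[
h_0+D\cI=\sum_{k\in K_\nu}(\omega_k+D\sin k)\big(\eta_k^*\eta_k-\tfrac12\big).
\]
A \emph{configuration} of parity $\nu$ is a set $X\subset K_\nu$ with $(-1)^{|X|}=\nu$. Let $\Psi_X$ be the corresponding Slater vector of the $\eta_k$, and $\Pi_X$ the projection onto it. Neither depends on $D$. The momentum of $\Psi_X$ is $P(X)=\sum_{k\in X}k$, and its energy is
\[
E^0_X(D)=m_X\cdot\omega+DI_X,\qquad
m_X(\kappa)=|X\cap\{\pm\kappa\}|-\tfrac12|\{\pm\kappa\}|,\qquad
I_X=\sum_{k\in X}\sin k .
\]
Here $\kappa$ runs over $K_\nu\cap[0,\pi]$, and $m_X$ is extended by zero to the other parity. We call $I_X$ the \emph{current}. Configurations with the same $m_X$ and $I_X$ form a \emph{multiplet}. They have the same parity, since $m_X(0)=\pm\frac12$ exactly when $\nu=-1$.

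Call $X$ \emph{short} if it consists of between $3$ and $7$ modes, all positive. A short configuration is alone in its multiplet, because its current is maximal given $m_X$.

Let $F_0=\overline\QQ(\mu,t,\gamma)$ and $F_\nu=F_0(\omega_k:k\in K_\nu)$. For positive $\kappa$, the element $\omega_\kappa^2$ is the product of the linear forms $\xi_\kappa\pm\i\gamma\sin\kappa$. These forms are pairwise non-proportional as $\kappa$ varies. This has two consequences.

\begin{itemize}
\item[(F1)] The products of distinct $\omega_\kappa$ with $\kappa$ positive are linearly independent over $F_0$, and their signs can be changed independently by automorphisms. All the $\omega_\kappa$ with $\kappa\in[0,\pi]$ are linearly independent over $\overline\QQ$.
\item[(F2)] The entries of $\Pi_X$ lie in the ring $R=\overline\QQ[\mu,t,\gamma,\omega_\kappa^{\pm1}:\kappa\text{ positive}]$. For every choice of signs there is a homomorphism $R\to\CC$ with $\mu\mapsto1$, $t,\gamma\mapsto0$, and $\omega_\kappa\mapsto\pm1$. It sends $\Pi_X$ to the projection onto the Slater vector $\Phi_{X'}$ of the $a_k$. The set $X'$ arises from $X$ by interchanging ``empty'' and ``doubly occupied'' in each class with sign $-1$.
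\end{itemize}

We also need a standard overlap formula. If $|Y|=|X|+1$, then
\begin{equation}\label{eq:cauchy}
\langle\Phi_Y,\sigma_0^+\Phi_X\rangle\neq0 .
\end{equation}
Indeed, the overlap of the plane waves $q\in Y$ and $k\in X$ is $(2/L)\,\e^{\i q}/(\e^{\i q}-\e^{\i k})$. Up to nonzero factors, \eqref{eq:cauchy} is therefore the Cauchy determinant $\det[(\e^{\i q}-z)^{-1}]$, where $q\in Y$ and $z\in\{0\}\cup\{\e^{\i k}:k\in X\}$.

\subsection{Energy-transfer decomposition}
Write $\eta_p^+=\eta_p^*$ and $\eta_p^-=\eta_{-p}$. Both raise the momentum by $p$. A monomial $M=\prod_i\eta^{\epsilon_i}_{p_i}$ with distinct factors satisfies
\[
[h_0+D\cI,M]=\Delta_M(D)M,\qquad
\Delta_M(D)=\sum_i\epsilon_i\omega_{p_i}+D\sum_i\sin p_i .
\]
We only consider monomials of even degree with $\sum_ip_i=0$. We call $M$ \emph{neutral} if $\Delta_M$ vanishes identically. Let $\cR\subset\RR$ be the finite set of zeros of the $\Delta_M$ with $M$ non-neutral of degree at most $6$. Each element of $\cR$ is a $\overline\QQ$-linear combination of at most six of the $\omega_\kappa$.

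\begin{lemma}\label{lem:short}
Let $p_1,\dots,p_r$ be non-special modes in distinct classes. Suppose that $1\leq r\leq3$ and $2\sum p_i=0$, or that $r=4$ and $\sum p_i=0$. Then $\sum\sin p_i\neq0$.
\end{lemma}
\begin{proof}
The case $r=1$ is clear. In the other cases, with $p_3=0$ if $r=2$, the sum equals
\[
\sin p_1+\sin p_2+\sin p_3-\sin(p_1+p_2+p_3)
=4\sin\tfrac{p_1+p_2}2\,\sin\tfrac{p_1+p_3}2\,\sin\tfrac{p_2+p_3}2\neq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nf}
Uniformly for $D$ in compact subsets of $\CC\setminus\cR$, the operator $h(D,U,0)$ is conjugate to $\sum_X\delta_X\Pi_X+O(U^3)$. The conjugating operator is $1+O(U)$ and preserves parity and momentum. Here $\delta_X=E_X^0+UE_X^1+U^2E_X^2$, with
\[
E_X^1=\tr(\Pi_XV),\qquad
E_X^2(D)=\sum_{Y\neq X}\frac{\tr(\Pi_XV\Pi_YV)}{E_X^0(D)-E_Y^0(D)}\in F_\nu(D),
\]
and terms with zero numerator are omitted.
\end{proposition}
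\begin{proof}
We first show that a neutral monomial of degree at most $6$ is diagonal. Remove its factors $\eta_k^*\eta_k$. By (F1), what remains is $\prod_{p\in F}\eta_p^+\eta_p^-$, where $F$ consists of at most three non-special modes in distinct classes. Moreover $2\sum_Fp=0$ and $\sum_F\sin p=0$. Lemma~\ref{lem:short} gives $F=\emptyset$.

The operator $V$ has degree $4$. Write $V=V_0+V'$, where $V_0$ is neutral and $V'=\sum g_MM$ collects the other monomials. Put $A=-\sum g_MM/\Delta_M$. Then
\[
\e^{-UA}h\e^{UA}=h_0+D\cI+UV_0+U^2\big[V_0+\tfrac12V',A\big]+O(U^3).
\]
The commutator has degree at most $6$. A second conjugation of the same kind removes its non-neutral part. The neutral part is diagonal, and its entries are the $E_X^2$.
\end{proof}

\subsection{The first two orders}
Set $A_x=c_x^*+c_x$ and $B_x=c_x^*-c_x$. Then $V=\sum_xA_xB_xA_{x+1}B_{x+1}$, and
\begin{equation}\label{eq:AB}
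A_x=L^{-1/2}\sum_{p,\epsilon}\e^{-\i px+\i\theta_p/2}\,\eta^\epsilon_p,\qquad
B_x=L^{-1/2}\sum_{p,\epsilon}\e^{-\i px-\i\theta_p/2}\,\epsilon\,\eta^\epsilon_p .
\end{equation}

\begin{lemma}\label{lem:first}
We have $E_X^1=\frac4L\big(\Theta(m_X)-I_X^2\big)$ for a quadratic form $\Theta$. For distinct positive $\kappa,\kappa'\in K_\nu$, the component of $\Theta(m_X)$ along $\omega_\kappa\omega_{\kappa'}$ in the basis of {\rm(F1)} is $m_X(\kappa)m_X(\kappa')$ times a nonzero element of $F_0$ that does not depend on $X$.
\end{lemma}
\begin{proof}
Let $g_r=\sum_\kappa m_X(\kappa)\cos(r\kappa+\theta_\kappa)$. In the state $\Psi_X$, \eqref{eq:AB} gives
\[
\langle A_xB_{x+r}\rangle=-2g_r/L,\qquad
\langle A_xA_{x+1}\rangle=-\langle B_xB_{x+1}\rangle=2\i I_X/L .
\]
Wick's theorem yields the formula with $\Theta=g_0^2-g_1g_{-1}$. The coefficient of $m_X(\kappa)m_X(\kappa')/(\omega_\kappa\omega_{\kappa'})$ is
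$2\xi_\kappa\xi_{\kappa'}(1-\cos\kappa\cos\kappa')+2\gamma^2\sin^2\kappa\sin^2\kappa'\neq0$.
\end{proof}

Thus $E^1_X$ is constant on multiplets. The second order splits them.

\begin{lemma}\label{lem:second}
If $X\neq X'$ and $m_X=m_{X'}$, then $E_X^2-E_{X'}^2$ is a nonzero rational function of $D$ with $O(L^3)$ zeros.
\end{lemma}
\begin{proof}
The function is bounded at infinity and has $O(L^3)$ poles, all simple. It suffices to show that it has a pole.

Let $M=\prod_{i=1}^4\eta^{\epsilon_i}_{p_i}$, where the $p_i$ are non-special, lie in distinct classes, and have sum zero. By \eqref{eq:AB}, its coefficient $g_M$ in $V$ is a nonzero multiple of
\[
\det\big[\,1,\ \phi_i,\ z_i,\ \phi_iz_i\,\big]_{i=1}^4
=\sum_{i<l}\pm\phi_i\phi_l(z_i-z_l)(z_{i'}-z_{l'}),
\qquad z_i=\e^{-\i p_i},\quad\phi_i=\epsilon_i\e^{-\i\theta_{p_i}} .
\]
Here $\{i',l'\}$ is the complement of $\{i,l\}$. Since $\phi_i\in F_0^\times\omega_{p_i}$, (F1) gives $g_M\neq0$.

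By Lemma~\ref{lem:short}, $\iota_M=\sum\sin p_i\neq0$, so $\Delta_M$ has a zero $D_M$. We compare $M$ with another non-neutral monomial of degree at most $4$ whose transfer vanishes at $D_M$. By (F1) the two transfers are proportional. After passing to the adjoint if necessary, the second monomial therefore arises from $M$ by reversing the momenta $p_i$ for $i$ in some set $F$, where
\[
2\sum_{i\in F}p_i=0,\qquad\sum_{i\in F}\sin p_i=0 .
\]
Lemma~\ref{lem:short} forces $F=\emptyset$. Thus only $M$ and $M^*$ resonate at $D_M$, and
\[
\operatorname*{Res}_{D=D_M}E_X^2=-\frac{|g_M|^2}{\iota_M}\big(\|M\Psi_X\|^2-\|M^*\Psi_X\|^2\big).
\]
Since $M\Psi_X\neq0$ implies $M^*\Psi_X=0$, it remains to find an $M$ that annihilates exactly one of $\Psi_X$ and $\Psi_{X'}$.

Define an odd function $\varsigma$ on the non-special modes. If the class of $p$ is singly occupied in $X$, put $\varsigma(p)=1$ when $-p\in X$ and $\varsigma(p)=-1$ otherwise. On the remaining classes put $\varsigma=1$ at the positive mode. Define $\varsigma'$ likewise from $X'$. Then $\varsigma\neq\varsigma'$. After possibly exchanging $X$ and $X'$, Lemma~\ref{lem:mono} gives admissible $p_1,\dots,p_4$ with $\varsigma(p_i)=1$ for all $i$ and $\varsigma'(p_1)=-1$. The first condition allows us to choose the $\epsilon_i$ so that $M\Psi_X\neq0$. The second says that $p_1\in X'$ and $-p_1\notin X'$, so $M\Psi_{X'}=0$.
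\end{proof}

\section{The Galois Group of One Row}
\label{sec-chain}
The induction starts from the following statement.

\begin{proposition}\label{prop:row}
For $d=1$ the $\chi_P$ are separable, and $G_1=\prod_P\Sym(n_P)$.
\end{proposition}
\begin{proof}
We fix a sufficiently small $U>0$ and vary $(D,\lambda)\in\CC^2$. Let $\Sigma$ be the finite set consisting of $\cR$, the zeros of $E^0_Z-E^0_{Z'}$ for $Z,Z'$ in different multiplets, and the zeros of $E^2_Z-E^2_{Z'}$ for $Z\neq Z'$ in one multiplet. On compact subsets of $\CC\setminus\Sigma$, the $\delta_Z$ are at mutual distances $\gtrsim U^2$. There the spectrum of $h(D,U,0)$ is simple, and its eigenvalues $E_Z=\delta_Z+O(U^3)$ are labelled by configurations. Fix a base point $(D_0,0)$ with $D_0\notin\Sigma$.

Let $X$ have parity $\nu$, and let $Y$ be short of parity $-\nu$, with $P(X)=P(Y)$ and $\iota=I_X-I_Y\neq0$. We construct a monodromy permutation that exchanges $X$ and $Y$ and fixes every other label of parity $\nu$. If $X$ is also short, it will be a transposition.

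\smallskip\noindent\emph{The crossing at order zero.}
The lines $E^0_X$ and $E^0_Y$ meet at $D_*=(m_Y-m_X)\cdot\omega/\iota$. This number involves at least $L/2-8$ of the $\omega_\kappa$ with $\kappa\in K_{-\nu}$ positive. Hence $D_*\notin\cR$, and $D_*$ has at least $2^{L/2-8}$ conjugates over $F_\nu$. By Lemma~\ref{lem:second}, none of the differences in the definition of $\Sigma$ that involve two configurations of parity $\nu$ vanishes at $D_*$.

\smallskip\noindent\emph{The crossing at order one.}
Let $x_*=(E^1_Y-E^1_X)/\iota$ and $b_Z=(E^0_Z(D_*),\,x_*I_Z+E^1_Z)$, so that $b_X=b_Y$. Suppose that $b_{X'}=b_{Y'}$, where $X'$ has parity $\nu$ and $Y'$ has parity $-\nu$. We claim that $Y'=Y$ and that $X'$ lies in the multiplet of $X$.

By (F1), $m_{X'}=\varrho m_X$ and $m_{Y'}=\varrho m_Y$, with $\varrho=(I_{X'}-I_{Y'})/\iota$. The entries at $\kappa=0$ give $\varrho=\pm1$. With $\vartheta=\Theta(m_Y)-\Theta(m_X)$, equality of the second components reads
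\[
\varrho\big(\vartheta+I_X^2-I_Y^2\big)=\vartheta+I_{X'}^2-I_{Y'}^2 .
\]
By Lemma~\ref{lem:first}, $\vartheta\notin F_\nu$, so $\varrho=1$. The two pairs of currents then have the same nonzero difference and the same difference of squares. They coincide, which proves the claim.

\smallskip\noindent\emph{The exact crossing.}
Let $D=D_*+Ux_*+U^2y$, with $y$ in a large fixed real interval. By the two previous steps, $\delta_X$ and $\delta_Y$ are at distance $\gtrsim U^2$ from the other $\delta_Z$ of their respective parities. They thus single out real eigenvalues $E_X$ and $E_Y$, with projections $\Pi_X+O(U)$ and $\Pi_Y+O(U)$. The difference $E_X-E_Y=U^2(\iota y+\mathrm{const}+O(U))$ vanishes at some real $D_U$.

At $D_U$ the spectrum in parity $\nu$ is simple. By the claim, $E_X=E_Y$ is the only eigenvalue common to the two parities. If $X$ is short, the spectrum in parity $-\nu$ is simple as well.

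\smallskip\noindent\emph{Local monodromy.}
We have $\tr(\Pi_XS\Pi_YS)\neq0$. To see this, choose the signs in (F2) so that $|X'|$ is within $2$ of $L/2$ and $|Y'|=|X'|+1$. This is possible because $Y$ is short. The trace is then mapped to $L^2|\langle\Phi_{Y'},\sigma_0^+\Phi_{X'}\rangle|^2$, which is nonzero by \eqref{eq:cauchy}.

Consider the coefficient of $\lambda^2$ in $E_X$, given by second-order perturbation theory. As $D\to D_U$ along the real axis, the term coming from $Y$ diverges and all other terms remain bounded. The two eigenvalues that meet at $(D_U,0)$ are therefore not holomorphic there. Hence some small loop near this point exchanges them. The loop fixes every eigenvalue that is simple at $(D_U,0)$.

\smallskip\noindent\emph{Transport of the labels.}
Choose a small $r>0$, independent of $U$. Go from $D_0$ to $D_*+\i r$ avoiding $\Sigma$, then horizontally to $D_U+\i r$, and then vertically towards $D_U$. Along this path $\delta_X$ and $\delta_Y$ stay at distance $\gtrsim U^2$ from the other $\delta_Z$ of their parities. The only case needing comment is that of $Z\neq Y$, of parity $-\nu$, with $E^0_Z(D_*)=E^0_Y(D_*)$. Then $I_Z\neq I_Y$, and $b_Z\neq b_Y$ by the claim. So $\delta_Z-\delta_Y$ has imaginary part of order one on the horizontal piece and real part of order $U$ on the vertical piece.

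Thus the labels $X$ and $Y$ are carried to the two crossing eigenvalues. We move the path slightly to avoid other collisions. Conjugating the small loop by it gives the required permutation.

\smallskip\noindent\emph{Conclusion.}
Fix $P$. By Lemma~\ref{lem:count}, each parity contains three short configurations of momentum $P$ with distinct currents. The transpositions just constructed connect these six labels. Let $C$ be their component in the graph formed by all transpositions in $G_1$.

Let $X$ be any other label of momentum $P$. One of the three chosen labels $Y$ of the opposite parity has $I_Y\neq I_X$. The associated permutation fixes a point of $C$, so it preserves $C$, and it sends $Y$ to $X$. Hence $C$ is the whole sector, and $G_1\supset\Sym(n_P)$.
\end{proof}

\section{Isolated Resonances}
\label{sec-iso}
Let $\cS$ be a collection of short configurations with distinguished members $\sa,\sB,\sC,\sw$. We allow $\sB=\sC$; apart from this, the four are pairwise disjoint. Put
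\[
\ell=1_\sa+1_\sw-1_\sB-1_\sC,\qquad\cS_0=\cS\cup\{\emptyset\}.
\]
We call $\cS$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Two members share at most one mode. If every pair from a set of three modes lies in some member, then all three lie in one member.
\item[(A2)] Each parity has a positive mode that lies in no member.
\item[(A3)] $\iota=\sum_u\ell_uI_u\neq0$.
\end{itemize}
By Lemma~\ref{lem:count}, admissible collections of up to $L+3$ members exist with any prescribed sizes and momenta.

We regard $(\ZZ/L\ZZ)^j$ as an array of rows parallel to the first axis. Put $\Psi^{(1)}_u=\Psi_u$. For $j\geq2$ we assume that all members of $\cS$ have odd size, and we assign to each a transverse momentum $k^u=(k^u_2,\dots,k^u_j)$. Let $\Psi_\emptyset^{(j)}$ be the product state with $\Psi_\emptyset$ in every row. Let $\Psi_u^{(j)}$ be the normalized sum over rows $y$, with weights $\e^{\i k^u\cdot y}$, of the states obtained by replacing row $y$ with $\Psi_u$. Its momentum is $(P(u),k^u)$.

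\begin{proposition}\label{prop:iso}
Let $\cS$ be admissible, and let $j,J\geq1$ and $\zeta>0$. There is $h\in\cV_j^\CC$ with distinct simple eigenvalues $e_u$, $u\in\cS_0$, such that:
\begin{itemize}
\item[(i)] the spectral projection of $e_u$ is within $\zeta$ of the projection onto $\Psi_u^{(j)}$;
\item[(ii)] $\sum_u\ell_ue_u=0$;
\item[(iii)] if $n:\cS_0\to\ZZ_{\geq0}$ has total $|n|\leq J$, and $\sum_un_ue_u$ is a sum of $|n|$ eigenvalues of $h$, then these eigenvalues are the $e_u$, with multiplicities $n+m\ell$ for some $m\in\ZZ$.
\end{itemize}
\end{proposition}

\subsection{One row}
\begin{proof}[Proof of Proposition~\ref{prop:iso} for $j=1$]
Let $D_*$ be the zero of $\sum\ell_uE^0_u$. It involves more than six of the $\omega_\kappa$, so $D_*\notin\cR$. Put $x_*=-\sum\ell_uE_u^1/\iota$ and $b_Z=(E^0_Z(D_*),\,x_*I_Z+E^1_Z)$, so that $\sum\ell_ub_u=0$. Suppose that
\[
\sum_{i=1}^{|n|}b_{Z_i}=\sum_un_ub_u .
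\]
We claim that the $Z_i$ are the members of $\cS_0$, with multiplicities $n+m\ell$ for an integer $m$.

Choose the real algebraic number $m$ so that $n'=n+m\ell$ satisfies $\sum I_{Z_i}=\sum n'_uI_u$. By (F1),
\begin{equation}\label{eq:moments}
\sum_im_{Z_i}=\sum_un'_um_u,\qquad\sum_iE^1_{Z_i}=\sum_un'_uE^1_u .
\end{equation}
Evaluate the first identity at the unused mode of parity $\nu$ given by (A2). Since $m_Z\geq-1$, the number of $Z_i$ of parity $\nu$ is at least the total weight $n'$ of that parity. This holds for both parities, so there is equality for both.

The first identity now says that each class has the same total occupation on both sides. In particular, no $Z_i$ contains a special mode. Equality of the currents then shows that the $Z_i$ contain only positive modes. By Lemma~\ref{lem:first} and the second identity in \eqref{eq:moments}, each pair of modes also has the same total occupation on both sides.

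Thus a pair contained in $u\in\cS$ lies in exactly $n'_u$ of the $Z_i$, and no other pair occurs. By (A1), each $Z_i$ with at least two modes is contained in a unique member of $\cS$. Fix a mode $\kappa$. For each $u\ni\kappa$, at least $n'_u$ of the $Z_i$ contained in $u$ contain $\kappa$ and another mode. Altogether exactly $\sum_{u\ni\kappa}n'_u$ of the $Z_i$ contain $\kappa$. Hence exactly $n'_u$ of the $Z_i$ are equal to $u$, and the remaining ones are empty. Finally $m=n'_\sw-n_\sw\in\ZZ$. This proves the claim.

By Proposition~\ref{prop:nf}, the eigenvalues of $h(D_*+Ux,U,0)$ are
$E^0_Z(D_*)+U(xI_Z+E^1_Z)+O(U^2)$.
The claim with $|n|=1$ shows that, for $x$ near $x_*$ and small $U>0$, the eigenvalue $e_u$ is simple with projection $\Pi_u+O(U)$. We have $\sum\ell_ue_u=U\iota(x-x_*)+O(U^2)$, so (ii) holds for some $x=x_*+O(U)$. Only finitely many sums occur in (iii), so (iii) follows from the claim when $U$ is small.
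\end{proof}

\subsection{Defects on a ring}
Assume now that all members of $\cS$ have odd size. Set
\[
p_u^\pm=L\tr\big(\Pi_\emptyset\sigma_0^\mp\Pi_u\sigma_0^\pm\big)\in R,\qquad
\tau_u(k)=p_u^+\e^{-\i k}+p_u^-\e^{\i k}.
\]
Consider words of length $L$ over $\cS_0$, written on a ring, and call the letters other than $\emptyset$ \emph{defects}. Let $B$ be the operator that moves one defect $u$ to an adjacent site holding $\emptyset$. The amplitude is $p_u^+$ to the right and $p_u^-$ to the left. On a ring with a single defect $u$, the eigenvalues of $B$ are the $\tau_u(k)$.

\begin{lemma}\label{lem:ring}
Distribute $n_u$ copies of each $u\in\cS$ among several rings, and choose for each ring an eigenvalue of $B$ on the words with its letters. Suppose that the chosen eigenvalues add up to $\sum_un_u\tau_u(k_u)$, for some momenta $k_u$. Then each ring has at most one defect. On a ring containing $u$ the chosen eigenvalue is $\tau_u(k_u)$, and it is simple.
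\end{lemma}
\begin{proof}
Fix $u$. In (F2), give the sign $-1$ to the classes of $u$ and to $(|u|-1)/2$ positive modes of $K_+$, and the sign $+1$ to all others. The eigenvalues are integral over $R$, so the homomorphism extends to them.

The image of $\emptyset$ has $|u|-1$ particles, and $u$ is unchanged. By \eqref{eq:cauchy}, $p_u^+\mapsto p\neq0$ and $p_u^-\mapsto0$. Every other $v\in\cS$ acquires $|v|+2|u\setminus v|\geq|u|+2$ particles, by (A1). Hence $p_v^\pm\mapsto0$.

After this specialization only the defects $u$ move, and they move to the right. On a ring that contains any other defect, $B$ is nilpotent. On a ring whose defects are $i$ copies of $u$, the matrix $B/p$ is nonnegative with row sums at most $i$. For $2\leq i<L$ it is irreducible and some row sum is smaller than $i$, and for $i=L$ it vanishes. So its spectral radius is less than $i$ when $i\geq2$.

The specialized eigenvalues add up to $n_up\,\e^{-\i k_u}$. By the triangle inequality, every copy of $u$ is alone on its ring and has momentum $k_u$. The $\tau_u(k)$ are distinct because their images $p\,\e^{-\i k}$ are.
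\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso} for $j\geq2$]
Let $h'$ be given by the proposition in dimension $j-1$, with $JL$ in place of $J$ and with a small $\zeta'$ in place of $\zeta$. Stack $L$ copies and put
\[
h=\sum_{y\in\ZZ/L\ZZ}(h'+sx\cI)_y+s\sum_{y}\sum_{z\in(\ZZ/L\ZZ)^{j-1}}\sigma^-_{z,y}\sigma^+_{z,y+1},
\]
where $\cI$ is summed over all rows of a layer.

Let $E$ be a sum of $L$ of the selected eigenvalues of $h'$. By (iii), $E$ is a semisimple eigenvalue of $\sum_yh'_y$, and its eigenspace has a basis indexed by words over $\cS_0$. The nearby eigenvalues of $h$ are $E+s\beta+o(s)$, where $\beta$ is an eigenvalue of the first-order matrix on this eigenspace~\cite{Kato}.

As $\zeta'\to0$, this matrix tends to $x\cdot(\text{total current of the word})+B$. Indeed, the coupling reverses the parity of both layers involved. Among the words that occur, it can therefore only exchange a defect with an adjacent $\emptyset$. The amplitudes are $p_u^\pm$, because the transverse phases and normalizations cancel in the sum over $z$.

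For $u\in\cS$, the words having the energy of a single defect $u$ all consist of that single defect. The simple eigenvalue $xI_u+\tau_u(k^u_j)$ of the limiting matrix thus gives a simple eigenvalue $e_u$ of $h$ satisfying (i). The empty word gives $e_\emptyset$. Put $x_*=-\sum\ell_u\tau_u(k_j^u)/\iota$. By Rouch\'e's theorem, (ii) holds for some $x$ that tends to $x_*$ when $s\to0$ and then $\zeta'\to0$.

Suppose that (iii) fails along such a sequence of parameters. We may assume that it always fails for the same $n$. At $s=0$ we obtain a relation among at most $JL$ eigenvalues of $h'$. By (iii) for $h'$, each of the $|n|$ eigenvalues in question comes from words over $\cS_0$.

At first order, in the limit $\zeta'\to0$, each of them selects the letters of a ring and an eigenvalue of $B$. The defects have total multiplicities $n+m\ell$ for some integer $m$. By the choice of $x_*$, the selected eigenvalues of $B$ add up to $\sum_u(n+m\ell)_u\tau_u(k^u_j)$. Lemma~\ref{lem:ring} shows that the eigenvalues are the $e_u$ with multiplicities $n+m\ell$. This is a contradiction.
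\end{proof}

\section{Proof of the Main Theorem}
\label{sec-proof}
Let $d\geq2$, and assume the conclusion of Theorem~\ref{thm:main} in dimension $d-1$. For $d=2$ this is Proposition~\ref{prop:row}.

\subsection{Stacking layers}
View $\Lambda$ as a ring of $L$ layers in the direction of the last axis. Define an operator $O$ along the first axis, which lowers the particle number by $r$, as follows:
\[
\begin{array}{lll}
d=2:&r=1,&O=\sigma_0^-,\\[1mm]
d\geq3:&r=2,&O=n_0n_1n_2\,\sigma_3^-\sigma_4^-+n_0n_1n_2n_3n_4\,\sigma_5^-\sigma_6^- .
\end{array}
\]
Let $O_{z,y}$ be its translate to the site $z$ of layer $y$, and put
\[
W=\sum_{y,z}\big(t_+O^*_{z,y}O_{z,y+1}+t_-O_{z,y}O^*_{z,y+1}\big).
\]
We fix $t_+$ transcendental of modulus one and $t_-=\overline{t_+}$, so that $W$ is self-adjoint. Consider the subfamily
\[
H(h,\varepsilon)=\sum_yh_y+\varepsilon W,\qquad h\in\cV_{d-1}^\CC,\quad\varepsilon\in\CC .
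\]
Let $G$ be its Galois group, acting on the distinct roots in each sector. We write sectors as $(P,k)$, where $P$ is the momentum along the layers and $k$ is the momentum in the stacking direction.

The eigenvalues of the generic layer $h$ are called \emph{species}. Each has a layer momentum. By the induction hypothesis and \eqref{eq:dim}, $G_{d-1}$ realizes every momentum-preserving injection of at most $L+3$ species. By the proof of Theorem~\ref{thm:res}, distinct multisets of $L$ species have distinct sums.

Expand a root $\rho$ as a Puiseux series in $\varepsilon$. Its constant term is the sum of a unique multiset $\alpha$ of $L$ species, which we call the \emph{content} of $\rho$. Every element of $G_{d-1}$ extends to the algebraic closure and acts on the coefficients of these series. It thereby lifts to an element of $G$ that acts on contents in the natural way.

Let $\sa\neq\sw$ be species such that the content $\sa^{L-1}\sw$ has total layer momentum $P$. This content contributes one dimension to each sector $(P,k)$. It thus carries exactly one root $\rho(\sa,\sw)$ of that sector, and this root is simple. The content $\sa^L$ contributes one dimension, and only for $k=0$.

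\subsection{The merging lemma}
\begin{lemma}\label{lem:merge}
Let $\sa\neq\sw_0$ be species, and let $G_0\subset G$ be the stabilizer of a root $\rho_0=\rho(\sa,\sw_0)$. Let $\rho$ be a root, in any sector, whose content has at most $L-2$ copies of $\sa$. Then the orbit $G_0\rho$ contains a root $\rho(\sa,\sw)$ with $\sw\notin\{\sa,\sw_0\}$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the content of $\rho$, and let $\sB,\sC$ be two of its entries different from $\sa$. They may be the same species. Choose a species $\sw$ that does not occur in $\alpha$, differs from $\sa$ and $\sw_0$, and has layer momentum $P_\sB+P_\sC-P_\sa$. Put $\alpha_m=\alpha+m\ell$, with $\ell$ as in Section~\ref{sec-iso}. We show that $\cO=G_0\rho$ contains a root of content $\alpha_m$ for some $m\geq1$. Such a content has more copies of $\sa$ than $\alpha$ and contains $\sw$, so the lemma follows by iteration. Suppose that there is no such root.

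\smallskip\noindent\emph{Choice of representatives.}
Use Lemma~\ref{lem:count} to represent $\sa$, $\sw$, $\sw_0$ and the species in $\alpha$ by an admissible collection with the correct layer momenta. We give $\sC$ size $5$, and $\sw$ size $|\sB|-r$. All other species get size $5+r$, and we call them \emph{heavy}. For $d\geq3$ all sizes are odd, as required.

Let $h_*$ be given by Proposition~\ref{prop:iso} with $j=d-1$ and $J=L$. Its simple eigenvalues $e_u$ extend holomorphically to a neighbourhood of $h_*$. By the transitivity of $G_{d-1}$, we may identify the species with eigenvalue branches at a generic point near $h_*$ in such a way that each selected species $u$ becomes $e_u$.

Write $e_\alpha=\sum_u\alpha_ue_u$. By (iii), the eigenspace of $H(h_*,0)$ at $e_\alpha$ is spanned by the words of contents $\alpha_m$ with $m\geq0$, and this eigenvalue is semisimple. Let $K$ be the compression of $W$ to this space, and let $\mathcal M$ act as multiplication by $m$.

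The vector $\sa^{L-1}\sw_0+m\ell$ has a negative entry for every $m\neq0$. So (iii) also shows that $\rho_0$ is a simple root of its sector at $(h_*,0)$, and hence is holomorphic there.

\smallskip\noindent\emph{A constant eigenvalue.}
The coefficients of $Q(E)=\prod_{\rho'\in\cO}(E-\rho')$ are rational in $(h,\varepsilon,\rho_0)$ and locally bounded. They are therefore holomorphic near $(h_*,0)$. Let $Q_1$ be the holomorphic factor of $Q$ that collects the roots near $e_\alpha$. By (iii) and our supposition,
\[
Q_1|_{\varepsilon=0}=(E-e_\alpha(h))^q\qquad\text{for some }q\geq1 .
\]

Restrict to the line $h=h_*+\delta\cI$. By (i) and (A3), the derivative $\iota'$ of $\sum\ell_ue_u$ along this line is nonzero if $\zeta$ is small. By first-order perturbation theory, the limit
\[
Q_0(x,\delta,\varepsilon)=\lim_{s\to0}s^{-q}\,Q_1\big(e_\alpha(h_*+s\delta\cI)+sx;\ h_*+s\delta\cI,\ s\varepsilon\big)
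\]
is a homogeneous polynomial of degree $q$, monic in $x$. Its roots are eigenvalues of $\iota'\delta\mathcal M+\varepsilon K$, and $Q_0(x,\delta,0)=x^q$.

Consequently the roots of $Q_0(x,\delta,1)$ are $o(\delta)$ as $\delta\to\infty$. By Gershgorin's theorem, the eigenvalues of $\iota'\delta\mathcal M+K$ that are $o(\delta)$ are bounded. The coefficients of $Q_0(x,\delta,1)$ are thus bounded polynomials in $\delta$, hence constants. We conclude that there is $x_0$ with
\begin{equation}\label{eq:singular}
\det(x_0-\delta\mathcal M-K)=0\qquad\text{for all }\delta .
\end{equation}

The existence of such an $x_0$ is a closed condition on $K$. Let $\zeta\to0$, and then let $(\mu,t,\gamma)\to(1,0,0)$ through algebraically independent triples, so that $\Psi_u\to\Phi_u$. Then \eqref{eq:singular} holds for the limiting matrix $K$, which is self-adjoint.

For real $\delta$ choose a nonzero $\psi_\delta$ in the kernel of $x_0-\delta\mathcal M-K$. Then $\langle\psi_\delta,\mathcal M\psi_{\delta'}\rangle=0$ for $\delta\neq\delta'$. Since $\mathcal M\geq0$ and the space is finite-dimensional, some $\psi=\psi_\delta$ satisfies $\mathcal M\psi=0$. Let $K_{m0}$ denote the block of $K$ from content $\alpha$ to content $\alpha_m$. We have found $\psi\neq0$, of content $\alpha$, with
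\begin{equation}\label{eq:dark}
K_{00}\psi=x_0\psi,\qquad K_{10}\psi=0 .
\end{equation}

The existence of such an eigenvector is equivalent to $\bigcap_{i\geq0}\ker(K_{10}K_{00}^i)\neq\{0\}$; this is the observability test of~\cite{Hau}. It is a polynomial condition on $t_-/t_+$ with algebraic coefficients. It holds at a transcendental value, so it holds at every value. We may therefore assume in \eqref{eq:dark} that $t_+=1$ and $t_-=0$.

\smallskip\noindent\emph{The transfer amplitudes.}
We have $\langle\Phi_\sC,O\Phi_u\rangle\neq0$ for every heavy $u$, and $\langle\Phi_\sw,O\Phi_\sB\rangle\neq0$. For $d=2$ this is \eqref{eq:cauchy}.

For $d\geq3$, up to sign, the two terms of $O$ annihilate $5$ and $7$ fermions at consecutive sites and create $3$ and $5$. From size $5$ to size $3$ only the first term acts. From size $7$ to size $5$ the first term would leave two common modes, which (A1) excludes, so only the second acts. In both cases the matrix element is a nonzero multiple of a product of two Vandermonde determinants.

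The corresponding matrix elements between layer states differ from these by nonzero factors. Since layer momentum is conserved, the sum over $z$ produces no cancellation. Comparing particle numbers, we obtain the following description, in which all amplitudes are nonzero.
\begin{itemize}
\item $K_{00}$ replaces an adjacent pair $(\sC,u)$, with $u$ heavy, by $(u,\sC)$.
\item $K_{10}$ replaces an adjacent pair $(\sC,\sB)$ by $(\sa,\sw)$.
\end{itemize}

\smallskip\noindent\emph{The contradiction.}
A word of content $\alpha_1$ has exactly one letter $\sw$, so it has at most one predecessor under $K_{10}$. Hence $K_{10}\psi=0$ means that no word in the support of $\psi$ has $\sC$ immediately to the left of $\sB$.

Over all words in the support, let $g\geq2$ be the least distance from a letter $\sC$ to the next letter $\sB$ on its right. Choose a word $v$ and a pair of letters realizing $g$. The letters strictly between them are heavy. Let $v'$ be obtained by moving this $\sC$ one step to the right. Then $\psi(v')=0$.

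Any other predecessor of $v'$ under $K_{00}$ arises by moving a different $\sC$ one step to the left. Such a move leaves our pair at distance at most $g-1$, unless it passes over our letter $\sB$. In that case it creates an adjacent pair $(\sC,\sB)$. Either way the predecessor lies outside the support. Thus $(K_{00}\psi)(v')$ is a nonzero multiple of $\psi(v)$, while $x_0\psi(v')=0$. This contradicts \eqref{eq:dark}.
\end{proof}

\subsection{The alternating groups}
We use a theorem of Pyber~\cite{Pyb}: there is an absolute constant $C$ such that a doubly transitive permutation group of degree $n$ that does not contain $\Alt(n)$ has order at most $\exp(C\log^3n)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sector $(P,k)$, a species $\sa$, and a root $\rho_0=\rho(\sa,\sw_0)$ of that sector. Let $G_0$ be its stabilizer. The lifts of elements of $G_{d-1}$ that fix $\sa$ and $\sw_0$ lie in $G_0$. They permute transitively the roots $\rho(\sa,\sw)$ of the sector with $\sw\notin\{\sa,\sw_0\}$. By Lemma~\ref{lem:merge}, all roots of the sector lie in one $G_0$-orbit, except for $\rho_0$ and possibly the root of content $\sa^L$.

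\smallskip\noindent\emph{Double transitivity.}
A lift that fixes $\sa$ and moves $\sw_0$ sends $\rho_0$ into this orbit. A lift that moves $\sa$ does the same for the root of content $\sa^L$. So $G$ is transitive on the sector. Conjugate roots have equal multiplicities and $\rho_0$ is simple, so the polynomial of the sector is separable.

If the root of content $\sa^L$ were fixed by $G_0$, its stabilizer would equal $G_0$, since the two stabilizers have the same order. But this root is fixed by lifts that move $\sw_0$. Hence $G$ is doubly transitive on the sector.

Put $N'=L^{d-1}$. The group induced on the sector permutes the roots $\rho(\sa,\sw)$ at least as the stabilizer of $\sa$ in $G_{d-1}$ permutes the species $\sw$. By \eqref{eq:dim}, its order is at least $\frac12\lfloor2^{N'}/(2N')-1\rfloor!$. Its degree is at most $2^{LN'}\leq2^{N'^2}$. Since $N'\geq L_0$, Pyber's theorem shows that it contains the alternating group. The same is then true of the larger group $G_d$.

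\smallskip\noindent\emph{Different sectors.}
Suppose that there is a $G_d$-equivariant bijection between the roots of two sectors $(P,k)$ and $(P',k')$. The image of $\rho_0$ then has stabilizer $G_0$ in $G$. By Lemma~\ref{lem:merge}, its content has at least $L-1$ copies of $\sa$. The content $\sa^L$ is excluded as above. A content $\sa^{L-1}\sw$ with $\sw\neq\sw_0$ is moved by lifts in $G_0$. So the content is $\sa^{L-1}\sw_0$, and $P'=P$.

The two momenta thus agree in all directions except possibly the last. Since $\cV_d$ is invariant under permutations of the coordinates, we can repeat the argument with another stacking direction. It follows that $k'=k$ as well.

The commutator subgroup of $G_d$ maps onto the alternating group of each sector. Suppose that it does not map onto the product of two of them. By Goursat's lemma it then links the two by an isomorphism. For degree greater than $6$, such an isomorphism is induced by a unique bijection of the roots. By uniqueness this bijection is $G_d$-equivariant, which we have just excluded.

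Finally, a subgroup of a product of non-abelian finite simple groups that maps onto every pair of factors is the whole product. This completes the induction. No lower bound on $L$ used in the proof depends on $d$.
\end{proof}

\section{Optimality}
\label{sec-opt}
The range of orders in Theorem~\ref{thm:res}(b) cannot be extended for nearest-neighbour interactions.

\begin{proposition}
Let $L\geq3$. Every translation-invariant Hamiltonian with two-body interactions violates the no-resonance condition of order $\min_Pn_P$.
\end{proposition}
\begin{proof}
Let $T_z$ denote translation by $z$, and let $A$ be a Pauli string on at most two sites. The trace $\tr(AT_z)$ factorizes over the cycles of the translation. Each factor is the trace of a product of at most two Pauli matrices, so it does not depend on the orientation of the cycle. Hence $\tr(HT_z)=\tr(HT_{-z})$, and $H$ has the same trace on $\cH_P$ and $\cH_{-P}$. These spaces also have the same dimension.

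The number $n_P$ counts the orbits of spin configurations whose stabilizer lies in the kernel of $P$. Every character of $\Lambda$ is a power of one of order $L$, so the minimum of $n_P$ is attained at some $P$ of order $L$. Then $P\neq-P$, and the equality of the two traces is a resonance of order $n_P$.
\end{proof}

For $H\in\cV_2$ with algebraically independent couplings, the no-resonance condition of order $k$ therefore holds if and only if $k<\min_Pn_P$.

\section{Consequences for Thermalization}
\label{sec-ext}
Fix $d\geq2$ and one set of algebraically independent couplings. Examples are the numbers $\e^{\sqrt p}$ for distinct primes $p$, by the Lindemann--Weierstrass theorem. Let $H_L\in\cV_d$ be the corresponding Hamiltonian on the torus of side $L$. By Theorem~\ref{thm:res}, $H_L$ has non-degenerate gaps for all $L\geq L_0$ simultaneously.

Theorem~1 and Corollary~1 of~\cite{PC} give the following conclusion for any translation-invariant local qubit Hamiltonians with non-degenerate gaps. For $H_L$, no spectral hypothesis remains.

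\begin{corollary}
There is $\beta_*>0$, independent of $L$, with the following property. Let $0\leq\beta<\beta_*$, and let $g_\beta$ be the Gibbs state of $H_L$. Let $\psi$ be drawn from an ensemble of pure product states whose mean state has maximal entropy among all such ensembles with mean energy $\tr(g_\beta H_L)$. Then, for every fixed finite region $A$ and every $\delta>0$,
\[
\mathbb E_\psi\lim_{T\to\infty}\frac1T\int_0^T
\big\|\tr_{\Lambda\setminus A}\big(|\psi(t)\rangle\langle\psi(t)|-g_\beta\big)\big\|_1\,\mathrm dt
=O\big(N^{-1/2+\delta}\big).
\]
\end{corollary}

In the same way, the moments of the temporal ensemble of $H_L$ agree with those of the random-phase ensemble~\cite{Mark} at all orders below $2^N/(2N)$. Our argument gives no lower bound on the distance between distinct gaps, and hence no information on equilibration times.

\appendix
\section{Two Counting Lemmas}
\label{app}
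The first lemma uses the fact that the number of monochromatic solutions of a linear equation in three variables depends only on the densities of the two colours; see~\cite{CCS}.

\begin{lemma}\label{lem:mono}
Let $\varsigma\neq\varsigma'$ be odd functions from the non-special modes of $K_\nu$ to $\{\pm1\}$. There are non-special modes $p_1,\dots,p_4$, in distinct classes and with sum zero, such that one of the functions equals $1$ at all four modes and the other equals $-1$ at $p_1$.
\end{lemma}
\begin{proof}
Extend both functions by zero to the group $(\pi/L)\ZZ/2\pi\ZZ$. For $p\in K_\nu$ put
\[
C_\varsigma(p)=\sum_{\substack{p_2,p_3,p_4\in K_\nu\\p_2+p_3+p_4=-p}}\ \prod_{i=2}^4\frac{1+\varsigma(p_i)}2
=\frac{L^2+\varsigma^{*3}(-p)}8 .
\]
The terms of degree one and two in $\varsigma$ vanish because $\sum\varsigma=0$. Let $F=\{\varsigma=1,\ \varsigma'=-1\}$, which is nonempty. Since $\varsigma-\varsigma'=2(1_F-1_{-F})$,
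\[
\sum_{p\in F}\big(C_\varsigma(p)+C_{\varsigma'}(-p)\big)
=\frac{|F|L^2}4+\frac1{32}\big[(\varsigma-\varsigma')*(\varsigma^{*3}-\varsigma'^{*3})\big](0).
\]
The Fourier transforms of $\varsigma$ and $\varsigma'$ have the form $\i f$ and $\i f'$, with $f,f'$ real. The last term is thus a positive multiple of $\sum(f-f')(f^3-f'^3)\geq0$.

For each $p$, only $O(L)$ triples involve a special mode or give a repeated class. For large $L$ some other triple therefore contributes, and it gives the required modes.
\end{proof}

\begin{lemma}\label{lem:count}
Let $3\leq s\leq7$ and $P\in(2\pi/L)\ZZ$. There are short configurations of size $s$ and momentum $P$ with at least three distinct currents. Moreover, admissible collections of at most $L+3$ members exist with any prescribed sizes in $\{3,\dots,7\}$ and any prescribed momenta.
\end{lemma}
\begin{proof}
Represent $P$ by a number in $[\pi/2,\,s\pi-\pi/2]$. Choose $s-1$ modes within $\pi/200$ of $P/s$. The last mode is then determined and positive. So there are at least $c_0L^{s-1}$ short configurations of size $s$ and momentum $P$, where $c_0>0$ is absolute.

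At most $L^{s-2}$ of them contain a given mode, and at most $L^{s-3}$ contain a given pair. At most $L^{s-2}$ have a given current, because two positive modes are determined by their sum and the sum of their sines. This proves the first statement.

Reserve one positive mode in each parity. Choose $\sa,\sB,\sC,\sw$ disjoint and avoiding these modes, with $\sw$ chosen last so that (A3) holds. Then add the other members one at a time. Join two modes by an edge when they lie in a common member already chosen. Call a mode \emph{saturated} when it lies in $\Delta$ members, where $\Delta$ is a large absolute constant.

We require a new member to avoid the reserved and the saturated modes, and to contain no two modes at graph distance at most $2$. This preserves (A1) and (A2). There are at most $7(L+3)/\Delta$ saturated modes. All degrees are at most $6\Delta$, so there are $O(\Delta^2L)$ forbidden pairs. The number of excluded candidates is therefore at most
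\[
\big(2+7(L+3)/\Delta\big)L^{s-2}+O(\Delta^2L^{s-2}).
\]
This is less than $c_0L^{s-1}$ if first $\Delta$ and then $L_0$ are chosen large.
\end{proof}

\end{document}
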